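\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\spec}{\operatorname{sp}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\qed}{\hfill\rule{1ex}{1ex}\par\medskip}

\begin{document}

\title{Final dynamics of an oscillator\\ in a thermostat with a spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Lagrangian system with one degree of freedom is coupled, in general nonlinearly, to a linear thermostat whose frequencies omit an interval around zero. We prove that for a Morse effective potential every finite energy solution splits asymptotically into a free wave and a single equilibrium or periodic motion. For linear coupling we describe the final dynamics for all $C^2$ potentials. The alternative ``equilibrium or periodic motion'' then also holds for analytic potentials, but it fails for a $C^\infty$ potential with finitely many critical points.
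\end{abstract}

\section{Introduction}

A mechanical system attached to a continuum of harmonic oscillators (a thermostat) loses energy at every frequency that the thermostat can absorb. If all non-zero frequencies are absorbed, the system stops. A thermostat of Klein--Gordon type absorbs nothing in a gap $[-\nu_0,\nu_0]$, and one has to find out which motions can survive in this gap.

Treschev \cite{Tr} proved that a nonlinear one-dimensional oscillator with linear coupling stops when $\nu_0=0$. For $\nu_0>0$ he showed that a linear oscillator either stops or tends to a harmonic motion. According to \cite{Dym12,Sau}, the journal version also treats polynomial potentials under additional assumptions. Linear systems with many degrees of freedom are studied in \cite{Dym12}, nonlinear ones with several thermostats in \cite{Sau}, and networks with gapless thermostats in \cite{Dym18}. For $U(1)$-invariant Klein--Gordon models A.~I.~Komech and A.~A.~Komech \cite{KK07,KK09} proved attraction to solitary waves by applying the Titchmarsh theorem to limit trajectories. That method needs a polynomial nonlinearity, or a special algebraic one \cite{Com}.

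In this paper the gap is arbitrary, and neither the potential nor the coupling is assumed to be algebraic or analytic. We show that, for a Morse effective potential, the final motion is an equilibrium or one periodic orbit. The periodic orbit need not be harmonic. Degenerate critical points can produce a third type of behaviour: attraction to a cycle of separatrices.

Let us describe the model of \cite{Tr} with one degree of freedom. The configuration space $M$ is an open interval or a circle. Taking the Riemannian length as the coordinate $x$, we write the Lagrangian as
$$
 \frac{\dot x^2}2-V_0(x)+\int\frac{\rho}{2}\,(\dot\xi^2-\nu^2\xi^2)\,d\nu+f(x)\int\kappa\xi\,d\nu ,
$$
where $\xi=\xi(\nu,t)$, and $\rho(\nu)\ge0$, $\kappa(\nu)$ are given real functions. Put
$$
 a=\frac{\kappa}{\sqrt\rho},\quad b=\frac a\nu,\quad K=\int b^2d\nu,\quad
 V=V_0-\frac K2f^2,\quad w=\sqrt\rho\,(\dot\xi+i\nu\xi)-ibf(x).
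$$
The function $V$ is the effective potential. The equations of motion become
\begin{align}
 \ddot x+V'(x)&=f'(x)\,\ph, & \ph&=\im\int bw\,d\nu, \label{1st}\\
 \dot w&=i\nu w-ib\dot\psi, & \psi&=f(x). \label{2nd}
\end{align}
The second one is understood in the integral form
\begin{equation}\label{duh}
 w(t)=e^{i\nu t}\Big(w(0)-ib\int_0^te^{-i\nu s}\dot\psi(s)\,ds\Big).
\end{equation}
The energy is $E=\frac12\dot x^2+V(x)+\frac12\|w\|^2$, where $\|\cdot\|$ is the $L_2$-norm. Together with $(x,w)$, the pair $(x(-t),-\overline{w(-t)})$ is a solution. Hence we state the results only for $t\to+\infty$.

Section \ref{sec:main} contains the hypotheses and the theorems, and Section \ref{sec:exa} contains examples which show their sharpness. In Section \ref{sec:spec} we confine the spectrum of limit motions to the gap. This step follows \cite{Tr,KK07}, and the use of the Titchmarsh theorem comes from \cite{KK07}. Sections \ref{sec:p1}--\ref{sec:p2} contain the proofs of the theorems. Their main point is that a recurrent motion which does not radiate forces an algebraic relation, even if the data are merely smooth. The facts about entire functions are collected in Section \ref{sec:B}.

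\section{Main theorems}
\label{sec:main}

Put $Z=[-\nu_0,\nu_0]$ and $\sigma=\mR\setminus Z$, where $\nu_0\ge0$. The following two hypotheses are always assumed.
\medskip

{\bf H}. {\it $V,f\in C^2(M)$, and the sets $\{V\le E\}$ are compact.}

{\bf T}. {\it The function $b\in L_2$ vanishes on $Z$, and $|b|$ is bounded away from zero on compact subsets of $\sigma$.}
\medskip

The next one is used only in Theorem \ref{theo:main}.
\medskip

{\bf R}. {\it The functions $a$ and $a'$ are Fourier transforms of finite measures.}
\medskip

All three follow from the hypotheses H1--H5 and T of \cite{Tr}.

A state is a triple $z=(x,\dot x,w)$ with $w\in L_2(\sigma)$. System (\ref{1st}), (\ref{2nd}) is a locally Lipschitz perturbation of a unitary group and preserves $E$. Thus every state generates a unique global solution, and $\psi,\dot\psi,\dot x,\ddot x,\|w\|$ are bounded along it (cf. \cite[Theorem 1]{Tr}).

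With the weak topology in $w$, each set $\{E\le E_0\}$ is a compact metrizable space. Distances between states refer to a metric for this topology. Let $\Omega$ be the set of limit points of $z(t)$ as $t\to+\infty$. Solutions starting in $\Omega$ are called {\it limit motions}. Equilibria are the states $(c,0,0)$ with $V'(c)=0$.

\begin{theo}\label{theo:main}
Suppose that {\bf R} holds, $V,f\in C^\infty$, the critical points of $V$ are non-degenerate, and $f$ is not constant on any interval. Then for every solution $(x,w)$ there exist a stationary or periodic solution $(y,v)$, a function $w_+\in L_2(\sigma)$, and a smooth function $\theta=\theta(t)$ with $\dot\theta\to1$, such that
$$
 \dist\big(x(t),y(\theta)\big)+|\dot x(t)-\dot y(\theta)|+\|w(t)-v(\theta)-e^{i\nu t}w_+\|\to0,\qquad t\to+\infty .
$$
The function $f(y(t))$ is a trigonometric polynomial with frequencies in $Z$.
\end{theo}

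We make no claim about the convergence of $\theta(t)-t$.

For a bounded scalar or vector function $u(t)$, let $\spec u$ be the support of the distribution $\hat u(\lambda)=\int e^{-i\lambda t}u\,dt$. A solution is {\it radiationless} if $\spec\psi$ and $\spec w$ lie in $Z$. For $\nu_0>0$ and $\lambda\in Z$ we put
$$
 W(\lambda)=\int\frac{\lambda^2b^2(\nu)}{\nu^2-\lambda^2}\,d\nu,\qquad \Psi(\lambda)=\lambda^2+W(\lambda).
$$
As a function of $\lambda^2$, $W$ is strictly increasing and strictly convex. The value $W(\nu_0)=+\infty$ is allowed.

For linear coupling no non-degeneracy is needed. Call a critical point $c$ of $V$ {\it exceptional} if $V''(c)=0$, $c$ is not a local minimum, and $V$ is not real-analytic at $c$. A {\it separatrix} is a radiationless solution for which $x(t)$ is either strictly monotone, or even with respect to some $t_0$ and strictly monotone for $t>t_0$.

\begin{theo}\label{theo:lin}
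Let $M=\mR$ and $f(x)=x$. For every solution exactly one of the following holds.

(I) All limit motions are equilibria. Then $\dot x\to0$ and $V'(x)\to0$. If the set of critical points of $V$ contains no interval, $x(t)$ has a limit.

(II) The set $\Omega$ is one non-constant periodic orbit. Then
$$
 x(t)=P(\cos\omega\theta(t))+o(1),\qquad \dot\theta\to1,
$$
where $P$ is a polynomial of degree $d$, monotone on $[-1,1]$, and $0<d\omega\le\nu_0$. If $P=\sum p_kT_k$ is its expansion in Chebyshev polynomials, then
\begin{equation}\label{PQ}
 V'(P(s))=Q(s):=\sum_{k=0}^d\Psi(k\omega)\,p_kT_k(s),\qquad -1\le s\le1 .
\end{equation}

(III) The limit motions are equilibria and separatrices, and at least one is a separatrix. The ends $x(\pm\infty)$ of any separatrix are exceptional points.
\end{theo}

\begin{cor}
Let $M=\mR$, $f(x)=x$, and let $V$ be a Morse function or real-analytic. Then case (III) does not occur. Suppose in addition that $V'$ is not algebraic on any interval, or that it is a non-affine meromorphic function on $\mC$. Then $x(t)$ always tends to a critical point of $V$.
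\end{cor}

Indeed, in case (II) $V'=Q\circ P^{-1}$ is algebraic on an interval. If $V'$ is meromorphic, (\ref{PQ}) holds on $\mC$, so $V'$ has no poles and grows at most linearly. \qed

The main tool for Theorem \ref{theo:main} is the following finiteness statement.

\begin{theo}\label{theo:fin}
Let $V,f\in C^\infty$, $f'(c)\ne0$, $\ell>0$ and $E\in\mR$. Let $\RR$ be the set of radiationless solutions of energy $E$ such that $x(0)=c$, $\dot x(0)\ne0$, and $x$ takes the value $c$ on every interval $[t,t+\ell]$, $t\ge0$. Then $\RR$ is finite.
\end{theo}

\section{Examples}
\label{sec:exa}

In this section $M=\mR$ and $f(x)=x$. Nothing here is used in the later sections.

\subsection{Anharmonic periodic motions}

Let $0<d\omega<\nu_0$, and let $P$ be a real polynomial of degree $d$ with $P'\ne0$ on $[-1,1]$. Take any potential satisfying (\ref{PQ}). Then $x=P(\cos\omega t)$, with $w$ given by (\ref{wtrig}), is a radiationless solution. For $P=T_1+\eps T_d$ with small $\eps$ one can have $V''>0$ everywhere. For $P=s+s^d$ with odd $d$, the function $V'=Q\circ P^{-1}$ is real-analytic on $\mR$ and satisfies $V'(x)/x\to\Psi(d\omega)>0$ at infinity. So the periodic orbits in Theorems \ref{theo:main} and \ref{theo:lin} can have any degree.

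\subsection{A cycle of separatrices}

\begin{theo}\label{theo:cycle}
For every thermostat with $\nu_0>0$ there exist a potential $V\in C^\infty$ with finitely many critical points and a solution of type (III) such that
$$
 \liminf_{t\to+\infty}x(t)=-\pi/2,\qquad \limsup_{t\to+\infty}x(t)=\pi/2 .
$$
\end{theo}

Hence non-degeneracy in Theorem \ref{theo:main} cannot be replaced by finiteness of the critical set.
\medskip

{\it Proof}. {\bf 1}. Take an even Schwartz function $k\ge0$ with $\int k=1$ and $\hat k\in C_c^\infty(-\nu_0,\nu_0)$. Put
$$
 \hat k_1=\lambda^{-2}\Psi\hat k,\qquad m=\hat k_1(0)=1+\int\frac{b^2}{\nu^2}\,d\nu,
$$
$$
 y=k*\arctan,\qquad g=-k_1*\arctan''.
$$
The functions $y,g$ are odd and analytic, $\dot y>0$, and $\hat g=\Psi\hat y$. Expand $\arctan(t-s)$ in $s$ for $|s|<|t|/2$. This shows that, as $t\to-\infty$, $y$ and $g$ have asymptotic expansions in powers of $r=-1/t$ which can be differentiated termwise. So they are $C^\infty$ functions of $r\ge0$, and
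$$
 y=-\pi/2+r+O(r^2),\qquad g=-2mr^3+O(r^4).
$$
Therefore $V'=g\circ y^{-1}$ is analytic on $J=(-\pi/2,\pi/2)$, smooth on $\overline J$, and has zeros of order three at the ends. Normalize $V(\pm\pi/2)=0$. Extend $V$ to an even smooth function on $\mR$ which tends to $+\infty$ and has finitely many critical points.

By Lemma \ref{lem:pair}(b),(d), $y$ is a separatrix of energy $0$. In particular, $V<0$ on $J$. By Proposition \ref{prop:class} no non-constant periodic radiationless solution lies in $\overline J$.

{\bf 2}. {\it Any solution with $E\le0$, $x(t)\in J$ and $x(-\infty)=-\pi/2$ is a time shift of $y$.}

Put $u=x+\pi/2$ and $N(u)=-V'(x)$. For small $u>0$ we have $N\asymp u^3$ and $N'\asymp u^2$. Since $E\le0$, $\dot x$ and $\|w\|$ tend to zero at $-\infty$. The function
$$
 q=u+\frac1m\int\frac b{\nu^2}\im w\,d\nu
$$
satisfies $m\dot q=\dot x+\int b\nu^{-1}\re w\,d\nu$ and $m\ddot q=N(u)$. Hence
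$mq(t)=\int_{-\infty}^t(t-s)N(u(s))\,ds$. Thus $q$ is positive and increasing near $-\infty$, and $|t|u^3$ is integrable there. By H\"older's inequality so is $u^2$.

Take two such solutions, and let $\Delta$ denote their differences. Shift them in time so that $q_1(0)=q_2(0)$, while $u_j$ and $\int_{-\infty}^0u_j^2\,dt$ are as small as we wish on $t\le0$. There $\Delta N=B\,\Delta u$ with $0<B\le C(u_1^2+u_2^2)$. The derivative of $\frac12((\Delta\dot x)^2+\|\Delta w\|^2)$ equals $\Delta\dot x\,\Delta N$, so $\|\Delta w(t)\|\le\int_{-\infty}^t|\Delta N|\,ds$. With suprema taken over $t\le0$, we get $\sup|\Delta q-\Delta u|\le\frac13\sup|\Delta u|$, and hence
$$
 \sup|\Delta q-\Delta u|\le\tfrac12\sup|\Delta q| .
$$
If $\Delta q\not\equiv0$, then $|\Delta q|$ attains its maximum at some $t<0$. At that point $m\Delta\ddot q=B\Delta u$ has the same sign as $\Delta q$, which is impossible. So $\Delta q=\Delta u=0$ and $\Delta w=0$.

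{\bf 3}. Let $\mathcal C$ be the closed curve in the plane $(x,\dot x)$ formed by the points $\pm(y,\dot y)$ and $(\pm\pi/2,0)$. Fix $\delta>0$ smaller than the distance from $\mathcal C$ to each point $(c,0)$ with $c\in J$, $V'(c)=0$.

The solution $z_\eps$ starting at $(-\pi/2+\eps,0,0)$ has negative energy, so it stays in a compact part of $J$. By Theorem \ref{theo:lin} it tends to an equilibrium in $J$. Let $t_\eps>0$ be the first time when $(x_\eps,\dot x_\eps)$ is at distance $\delta$ from $\mathcal C$. By continuity of the flow, $t_\eps\to\infty$ as $\eps\to0$.

A weak limit point of $z_\eps(t_\eps)$ generates a solution $z_*$ with $E\le0$ and $x_*\in\overline J$. The distance from $(x_*,\dot x_*)$ to $\mathcal C$ is at most $\delta$ for $t\le0$, and equals $\delta$ at $t=0$. A state with $E\le0$ and $|x|=\pi/2$ is an equilibrium, so in fact $x_*\in J$.

Apply Theorem \ref{theo:lin} to $z_*$ as $t\to-\infty$. Case (II) is excluded by step 1. In case (I) the limit is $\pm\pi/2$ by the choice of $\delta$. Then step 2 and the symmetry $z\mapsto-z$ put $(x_*,\dot x_*)$ on $\mathcal C$, which is false at $t=0$. Hence case (III) holds. A limit separatrix has its ends at $\pm\pi/2$ and has zero energy. By step 2 it is a shift of $\pm y$. It remains to reverse time. \qed

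\subsection{An interval of equilibria}

The condition on the critical set in case (I) is absent from Theorem 5 of the arXiv version of \cite{Tr}, but it is needed even for $\nu_0=0$. Let $b=\nu e^{-\nu^2}$. Take $x=k*\sin\log(1+t^2)$, where $k$ is real, $\hat k\in C_c^\infty$ and $\int k=1$. Then $\dot x\in L_2$, and $x$ has no limit. Let $V=0$ on the range of $x$, and put
\begin{equation}\label{Gamma}
 \Gamma(s)=\int b^2\cos\nu s\,d\nu
\end{equation}
and $r(t)=\ddot x+\int_0^\infty\Gamma(s)\dot x(t-s)\,ds$. Here $\Gamma$ is a Schwartz function with $\int_0^\infty\Gamma=0$, so $w_0=i\hat r/(2\pi b)\in L_2$. Then $x$ and $w=e^{i\nu t}(w_0-ib\int_{-\infty}^te^{-i\nu s}\dot x\,ds)$ solve (\ref{1st}), (\ref{2nd}).

\section{Spectrum of limit motions}
\label{sec:spec}

\begin{lem}\label{lem:flow}
(a) The flow on $\{E\le E_0\}$ is weakly continuous. Hence $\Omega$ is non-empty, compact, connected and invariant.

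(b) Let $O\ne\Omega$ be an equilibrium or a periodic orbit in $\Omega$, and let $\delta>0$ be small. There are $s_n<t_n$, $s_n\to\infty$, such that $\dist(z(t),O)$ is at most $\delta$ on $[s_n,t_n]$, equals $\delta$ at $s_n$, and tends to $0$ at $t_n$. There is a limit motion whose distance from $O$ is at most $\delta$ for $t\ge0$, with equality at $t=0$.

(c) If $\Omega$ is the orbit of a periodic solution $z_*$, then $\dist(z(t),z_*(\theta(t)))\to0$ for a smooth $\theta$ with $\dot\theta\to1$.
\end{lem}

{\it Proof}. (a) Let the initial states converge weakly. The functions $x_n$ are precompact in $C^1$ on bounded intervals. Along a convergent subsequence we pass to the weak limit in (\ref{duh}) and then to the limit in (\ref{1st}). Uniqueness identifies the limit.

(b) Choose $t_n\to\infty$ with $\dist(z(t_n),O)\to0$, and let $s_n$ be the last preceding time when the distance is $\delta$. Since $O$ is invariant, $t_n-s_n\to\infty$. Take a limit point of $z(s_n)$.

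(c) Choose $\theta_n$ with $\dist(z(n),z_*(\theta_n))\to0$. By (a), $\theta_{n+1}-\theta_n\to1$ modulo the minimal period. Add suitable periods and interpolate. \qed

\begin{lem}\label{lem:rad}
Every limit motion is radiationless.
\end{lem}

{\it Proof}. By (\ref{duh}), $\|b\int_{-T}^Te^{-i\nu s}\dot\psi\,ds\|\le2\sup\|w\|$. Let $\hat k\in C_c^\infty(\sigma)$. By {\bf T}, $|\hat k|\le C|b|$. The Plancherel theorem and the Fatou lemma give $k*\dot\psi\in L_2$. This function is uniformly continuous, so it tends to zero.

The pair $(k*\psi,k*w)$ also satisfies (\ref{duh}), and now the integral converges in $L_2(d\nu)$ as $t\to+\infty$. Test against bounded functions from $L_2$ and apply the Riemann--Lebesgue theorem. We find that the bounded function $k*w$ tends weakly to zero. So $k*\dot\psi=0$ and $k*w=0$ for any limit motion. Since $0\in Z$, the lemma follows. \qed

The next two lemmas use only equation (\ref{2nd}). A {\it radiationless pair} is a bounded solution $(\psi,w)$ of (\ref{2nd}) with real $\psi$ and with both spectra in $Z$.

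\begin{lem}\label{lem:pair}
Let $(\psi,w)$ be a radiationless pair.

(a) The function $\psi$ determines $w$, and $\spec\ph\subset\spec\psi$.

(b) $\hat\ph=W\hat\psi$ on $(-\nu_0,\nu_0)$.

(c) If $\psi$ is a finite sum $\sum\psi_\lambda e^{i\lambda t}$, then
\begin{equation}\label{wtrig}
 w=\sum\frac{i\lambda b}{\nu-\lambda}\,\psi_\lambda e^{i\lambda t},\qquad
 \ph=\sum W(\lambda)\,\psi_\lambda e^{i\lambda t},
\end{equation}
and each term of the first sum lies in $L_2$.

(d) Any real $\psi$ with $\spec\psi\subset Z$ and $\dot\psi\in L_1$ belongs to a radiationless pair. For this pair $\|w\|\to0$ as $t\to\pm\infty$, and $\ph(t)=\int_0^\infty\Gamma(s)\dot\psi(t+s)\,ds$ with $\Gamma$ defined by (\ref{Gamma}).
\end{lem}

{\it Proof}. (a) We have $k*(e^{i\nu t}w_0)=\hat k(\nu)e^{i\nu t}w_0$. So a free wave on $\sigma$ with spectrum in $Z$ vanishes. Apply this to a difference of two pairs, and to $k*w$ when $k*\psi=0$.

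(b) The Fourier transforms of (\ref{2nd}) and of its conjugate are
$i(\lambda-\nu)\hat w=b\lambda\hat\psi$ and $i(\lambda+\nu)\hat{\overline w}=-b\lambda\hat\psi$. For $|\lambda|<\nu_0$ we may divide by $\lambda\pm\nu$.

(c) By (\ref{duh}), the first formula holds up to a term $e^{i\nu t}w_0$ with $w_0$ locally square integrable on $\sigma$. As in (a), $w_0=0$ on each compact subset of $\sigma$. Each term of the sum is then a linear combination of values $w(t_j)$, so it lies in $L_2$. The second formula follows.

(d) The Fourier transform of $\dot\psi$ vanishes on $\sigma$. Hence we may put
$$
 w(t)=ib\int_t^\infty e^{i\nu(t-s)}\dot\psi\,ds=-ib\int_{-\infty}^te^{i\nu(t-s)}\dot\psi\,ds .
$$
This is the convolution of $\dot\psi$ with a bounded kernel, so $\spec w\subset Z$. The other assertions follow from the two formulas. \qed

Let $\BB$ be the space of bounded functions with compact spectrum. We write $\tp u=\max\spec u$, with $\tp0=-\infty$. Properties (B1)--(B4) of this space are listed in Section \ref{sec:B}. A trigonometric polynomial may have incommensurable frequencies. We call $h$ {\it harmonic} if $h=\beta+r\cos\tau(t-t_0)$.

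\begin{lem}\label{lem:window}
Let $(\psi,w)$ be a radiationless pair with $\psi=P(h)$. Here $P$ is a real polynomial of degree $d\ge1$, and $h\in\BB$ is real, with $\tau=\tp h>0$. Suppose that
$$
 \tp(\ph-m_0\ddot\psi-c_0\psi)\le(d-1)\tau
$$
for some real $m_0,c_0$. Put $L(\lambda)=W(\lambda)+m_0\lambda^2-c_0$. Then $h$ is a trigonometric polynomial and $L(d\tau)=0$. If $L$ has no zeros in $((d-1)\tau,d\tau)$, then $h$ is harmonic.
\end{lem}

By convexity $L$ has at most two zeros in $[0,\nu_0]$. By monotonicity it has at most one if $m_0\ge0$.
\medskip

{\it Proof}. The set $\Lambda=\spec\psi\cap((d-1)\tau,\infty)$ contains $d\tau$ by (B2). By Lemma \ref{lem:pair}(b) it lies in $\{L=0\}\cup\{\nu_0\}$, so it is finite. Let $p$ be the leading coefficient of $P$. By (B1) and (B3), for $\zeta=t-is$, $s\ge0$,
$$
 p\,\big(h(\zeta)e^{-i\tau\zeta}\big)^d=\sum_{\lambda\in\Lambda}\psi_\lambda e^{-i(d\tau-\lambda)\zeta}+O(e^{-\tau s}),\qquad \psi_\lambda\ne0 .
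$$
The right-hand side tends uniformly to $\psi_{d\tau}$ as $s\to\infty$. Extract the root by the binomial series. We get $h=h_++O(1)$ in the lower half-plane, where $h_+$ is a trigonometric polynomial with positive frequencies. If $\Lambda=\{d\tau\}$, its only frequency is $\tau$.

The function $h-2\re h_+$ on $\mR$ extends to a real entire function bounded in the lower half-plane. Hence it is constant. Now (\ref{wtrig}) applies and gives $L=0$ on all of $\Lambda$. \qed

\section{Proof of Theorem \ref{theo:main}}
\label{sec:p1}

\begin{lem}\label{lem:scat}
Under {\bf R} there is $w_+\in L_2(\sigma)$ with the following property. If $t_n\to+\infty$ and $w(t_n)\to v$ weakly, then $\|w(t_n)-e^{i\nu t_n}w_+-v\|\to0$. All limit motions have the energy $E-\frac12\|w_+\|^2$.
\end{lem}

{\it Proof}. We have $a=\hat\alpha$, where $\alpha$ is a measure with $\int(1+|s|)\,d|\alpha|<\infty$ and total mass $a(0)=0$. Then $b=\hat k$ for $k(s)=i\alpha((-\infty,s])$. Both $|k(r)|$ and the variation of $k$ on $\{|s|\ge|r|\}$ are at most $\varrho(r)=|\alpha|(\{|s|\ge|r|\})$. Note that $\varrho\in L_1\cap L_2$.

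Let $\chi$ denote characteristic functions, and put $G_t=k*(\chi_{[0,t]}\dot\psi)$. By (\ref{duh}), $w(t)=e^{i\nu t}(w(0)-i\hat G_t)$. So the $G_t$ are bounded in $L_2$. Their pointwise limit $G_\infty$ lies in $L_2$ and is also their weak limit. Put $w_+=w(0)-i\hat G_\infty$ and
$J_t(r)=(G_t-\chi_{(-\infty,t]}G_\infty)(t+r)$. Then
$$
 w(t)-e^{i\nu t}w_+=-i\hat J_t+o(1)\quad\mbox{in }L_2 .
$$
The value $J_t(r)$ equals $\int_0^tk(t+r-s)\dot\psi\,ds$ for $r>0$, and $-\int_t^\infty k(t+r-s)\dot\psi\,ds$ for $r<0$. Integration by parts gives $|J_t|\le3\varrho\sup|\psi|$.

Along a subsequence of any sequence $t_n\to\infty$, the functions $\dot\psi(t_n+\cdot)$ converge locally uniformly. Then $J_{t_n}$ converges pointwise, and so in $L_2$. Since $e^{i\nu t}w_+\to0$ weakly, the first assertion follows. It implies $\|w(t_n)\|^2\to\|v\|^2+\|w_+\|^2$. \qed

By Lemmas \ref{lem:flow}(c), \ref{lem:rad} and \ref{lem:scat}, it suffices to show that $\Omega$ is one equilibrium or one periodic orbit. A limit motion with constant $\psi$ is an equilibrium, by the assumption on $f$ and Lemma \ref{lem:pair}(a). Since $\Omega$ is connected, this settles the case $\nu_0=0$. Let $\nu_0>0$.
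\medskip

{\bf 1}. Suppose that $\Omega$ contains an equilibrium $O=(c,0,0)$ and $\Omega\ne O$. Take the limit motion from Lemma \ref{lem:flow}(b) with small $\delta$, and put $u=x-c$. Its energy is $V(c)$ by Lemma \ref{lem:scat}. Hence $|\dot x|+\|w\|\le C|u|$ for $t\ge0$. In particular $u$ does not vanish, since the motion is not $O$. The function
$$
 p=\dot x+f'(x)\int\frac b\nu\,\re w\,d\nu
$$
satisfies $|p|\le C|u|$ and $\dot p=-V''(c)u+O(u^2)$. So $\dot p$ has constant sign, and $|\dot p|\ge\eps|u|$ for some $\eps>0$.

As $p$ is bounded, $u$ is integrable on $[0,\infty)$. Being Lipschitz, $u$ tends to zero, and so does $p$. Therefore $\eps\int_t^\infty|u|\,ds\le|p(t)|\le C|u(t)|$. This integral thus decays exponentially, and so does the Lipschitz function $u$. By (B4), $\psi\equiv f(c)$. So the motion is the equilibrium $O$, a contradiction.
\medskip

{\bf 2}. Suppose that $\Omega$ contains no equilibrium. Take a motion in a minimal invariant subset of $\Omega$, shifted so that $\dot\psi(0)\ne0$. Put $c=x(0)$. Then $f'(c)\ne0$ and $\dot x(0)\ne0$.

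The states whose trajectories cross $c$ with non-zero velocity at some time $|t|<1$ form an open set. By Birkhoff's recurrence theorem, our motion has such a crossing in every time interval of some length $\ell$. So infinitely many of its shifts belong to $\RR$. By Theorem \ref{theo:fin} two of them coincide, and the motion is periodic. Let $O$ be its orbit.

Suppose that $\Omega\ne O$. For all small $\delta$, the motions from Lemma \ref{lem:flow}(b) have the same energy. They also cross $c$ with non-zero velocity in every interval $[t,t+\ell']$, $t\ge0$, where $\ell'$ does not depend on $\delta$. By Theorem \ref{theo:fin} they are periodic and lie on finitely many orbits. But the maximal distance from such an orbit to $O$ is $\delta$, which is an arbitrary small number. Hence $\Omega=O$. \qed

\section{Proof of Theorem \ref{theo:fin}}
\label{sec:p3}

Assume that $\RR$ is infinite. By Lemma \ref{lem:pair}(a), an element of $\RR$ is determined by the entire function $\psi$. Put $\EE=\frac12\dot x^2+V(x)$. Since $\dot\EE=\dot\psi\ph$, we have $\EE\in\BB$ and $\tp\EE\le2\tp\psi$. Near $c$ we can use $f$ as a coordinate. So, whenever $x(t)$ is close to $c$,
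\begin{equation}\label{mU}
 \EE=\tfrac12m(\psi)\dot\psi^2+U(\psi),
\end{equation}
where $m>0$ and $U$ are smooth near $s_0=f(c)$ and do not depend on the solution.

\subsection{The functions $m$ and $U$ are algebraic}

We use an auxiliary polynomial, as in Siegel's method in transcendence theory. Steinmetz \cite{St} applied a related device to relations between entire functions.

Let $N$ be even. For a polynomial $\Pi(s,X,Y)$ of degree at most $N$ in each variable,
\begin{equation}\label{aux}
 \Pi\big(s,X,\tfrac12m(s)X+U(s)\big)
\end{equation}
is a polynomial in $X$ of degree at most $2N$. Since $(2N+1)N^2/2<(N+1)^3$, we can choose $\Pi\ne0$ so that all its coefficients are $O(|s-s_0|^{N^2/2})$.

For a solution from $\RR$, the function $\Pi(\psi,\dot\psi^2,\EE)$ has spectrum in $[-5N\nu_0,5N\nu_0]$. It has a zero of order at least $N^2/2$ whenever $x=c$, and there are at least $T/(2\ell)-1$ such times in $[0,T]$. Fix $N>60\ell\nu_0$. Then (B4) gives $\Pi(\psi,\dot\psi^2,\EE)\equiv0$ for all solutions from $\RR$.

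Near $t=0$ we can write $\dot\psi^2=X(\psi)$ and $\EE=Y(\psi)$, where $X,Y$ are holomorphic germs at $s_0$. Each germ $X$ corresponds to at most two solutions, so there are infinitely many germs. Two of them give $m=2(Y_1-Y_2)/(X_1-X_2)$. Hence $m$ and $U$ are analytic at $s_0$.

The polynomial (\ref{aux}) now has infinitely many roots in the field of meromorphic germs, so it vanishes identically. Thus $\frac12mX+U$ is algebraic for all but finitely many constants $X$. It follows that $m$ and $U$ are algebraic.

\subsection{Uniformization}

Let $S$ be the Riemann surface of the pair $(m,U)$ over $\mC$, and let $P:S\to\mC$ be its proper projection. Continue (\ref{mU}) analytically in $t$, avoiding the discrete set where $\psi$ is a singular value of $(m,U)$. If a loop leads to a different branch $(\tilde m,\tilde U)$, then $X=2(\tilde U-U)/(m-\tilde m)$. This happens for finitely many solutions only, and we discard them.

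For the others $\psi$ lifts to $S$. The lift extends across the discrete set because $P$ is proper. So $\psi=P(h)$, where $h:\mC\to S$ is holomorphic and non-constant, and the point $h(0)$ is the same for all solutions. By the uniformization and Liouville theorems, $S$ is $\mC$ or $\mC\setminus\{0\}$. Then $P$, $\mu=mP'^2$ and $\eta=U$ are rational functions of the coordinate on $S$, which from now on is denoted by $s$. We have
\begin{equation}\label{mueta}
 \EE=\tfrac12\mu(h)\dot h^2+\eta(h).
\end{equation}

Let $S=\mC\setminus\{0\}$. Then $P=\sum_{k\le d}p_ks^k$, $p_d\ne0$, has poles at $0$ and $\infty$. So $h\in\BB$, and $h$ has no zeros. Hence $h=h(0)e^{i\omega t}$ with real $\omega$. The identity $\dot\EE=\dot\psi\ph$ and (\ref{wtrig}) give
$$
 \sum W(k\omega)p_ks^k=\big(\eta'-\tfrac12\omega^2(s^2\mu)'\big)/P' .
$$
Compare the coefficients of $s^d$ at infinity. We see that $W(d\omega)$ equals a fixed affine function of $\omega^2$. By strict convexity there are finitely many $\omega$, a contradiction.

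So $S=\mC$. Complex conjugation induces an antiholomorphic involution of $S$ which fixes $h(0)$. Choose the coordinate so that it is $s\mapsto\overline s$. Then $h,P,\mu,\eta$ are real, and $\mu>0$ near $h(0)$. Moreover $P=p_ds^d+p_{d-1}s^{d-1}+\dots$ is a polynomial, so $h\in\BB$. Put $\tau=\tp h$.

\subsection{Harmonic solutions}

Fix $\tau$, and consider the solutions with $h=\beta+r\cos\tau(t-t_0)$, if there are any. Put $\alpha=r^2-\beta^2$, so that $\dot h^2=\tau^2(\alpha+2\beta h-h^2)$. A point $(\alpha,\beta)$ corresponds to at most two solutions.

By (\ref{wtrig}), $\|w\|^2$ is a fixed linear combination of the terms
$$
 \psi_k\psi_l\cos(k-l)\tau(t-t_0),\qquad |k|,|l|\le d,
$$
where $\psi_k$ is $r^{|k|}$ times a polynomial in $\beta,r^2$. Hence $\|w\|^2=B(h,\alpha,\beta)$ for a polynomial $B(s,\alpha,\beta)$. Its degree in $s$ is at most $2d$, and the coefficient of $s^{2d}$ does not depend on $\alpha,\beta$. This computation is valid for any harmonic $h$ of frequency $\tau$. So $B\ge0$ at all real points where $\alpha+2\beta s-s^2>0$. For our solutions
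\begin{equation}\label{harm}
 \tau^2\mu(s)(\alpha+2\beta s-s^2)+2\eta(s)+B(s,\alpha,\beta)=2E\quad\mbox{identically in }s.
\end{equation}

\begin{lem}\label{lem:line}
Any real line contains only finitely many of the points $(\alpha,\beta)$.
\end{lem}

Indeed, fix a real $s$ near $h(0)$ such that $\alpha+2\beta s$ is not constant on the line. The left-hand side of (\ref{harm}) is a polynomial on the line, and it tends to $+\infty$ in one direction. \qed

Below, $\deg$ of a rational function is its order of growth at infinity, and $\Delta$ denotes differences for two solutions. Clearing denominators in (\ref{mueta}) and using (B2), we get
$\deg\eta\le\max(2d,\deg\mu+2)$.

\subsection{Case A: $\deg\mu>2d-2$}

Write $\eta=\frac12\omega^2s^2\mu+\eta_1$, where $\deg\eta_1\le\deg\mu+1$ and $\omega\in\mC$, $\re\omega\ge0$. Clear denominators in (\ref{mueta}) again. By (B2),
$$
 \tp\big((\dot h+i\omega h)(\dot h-i\omega h)\big)\le\tau .
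$$
For the first factor $\tp$ equals $\tau$, so for the second it is at most $0$. Thus $(\lambda-\omega)\hat h=0$ for $\lambda>0$. Hence $\tau=\omega$, and $h$ is harmonic.

By (\ref{harm}), $\mu(s)(\Delta\alpha+2s\Delta\beta)$ has degree at most $2d-1$. So $\Delta\beta=0$, and $\RR$ is finite by Lemma \ref{lem:line}.

\subsection{Case B: $\deg\mu\le2d-2$}

Write $\mu=m_0P'^2+\mu_1$ and $\eta=\frac12c_0P^2+\eta_1$, where $\deg\mu_1\le2d-3$ and $\deg\eta_1\le2d-1$. Put $R=\ph-m_0\ddot\psi-c_0\psi$. The function
\begin{equation}\label{E1}
 \EE_1:=\EE-\tfrac12m_0\dot\psi^2-\tfrac12c_0\psi^2=\tfrac12\mu_1(h)\dot h^2+\eta_1(h)
\end{equation}
lies in $\BB$, and $\dot\EE_1=\dot\psi R$. By (B2), $\tp\EE_1\le(2d-1)\tau$, and so $\tp R\le(d-1)\tau$. By Lemma \ref{lem:window}, $h$ is a trigonometric polynomial and $L(d\tau)=0$. There are at most two possible values of $\tau$, and we fix one of them.

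Let $L(D)$ be the operator which multiplies $e^{i\lambda t}$ by $L(\lambda)$. Differentiating (\ref{E1}), we get
\begin{equation}\label{R}
 R=L(D)P(h)=\frac{\mu_1(h)\ddot h+\frac12\mu_1'(h)\dot h^2+\eta_1'(h)}{P'(h)} .
\end{equation}
If $h$ is harmonic, $R$ is a polynomial in $s=h$ of degree at most $d-1$. The coefficient of $s^{d-1}$ is $L((d-1)\tau)(dp_d\beta+p_{d-1})$. For two harmonic solutions (\ref{R}) gives
\begin{equation}\label{diff}
 2P'\Delta R=\tau^2\big(\mu_1(s)(\Delta\alpha+2s\Delta\beta)\big)' .
\end{equation}
The right-hand side has degree at most $2d-3$. Therefore
\begin{equation}\label{beta}
 L((d-1)\tau)\,\Delta\beta=0 .
\end{equation}

If $L$ has no zeros in $[(d-1)\tau,d\tau)$, all solutions are harmonic with the same $\beta$, and Lemma \ref{lem:line} applies. Otherwise $L(d\tau-\gamma)=0$ for some $\gamma\in(0,\tau]$. Then the zeros of $L$ are exactly $\pm d\tau$ and $\pm(d\tau-\gamma)$, and $m_0<0$. Since $\mu>0$ near $h(0)$, we have $\mu_1\not\equiv0$. Two possibilities remain.
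\medskip

{\bf 1}. {\it Let $\gamma\ge(d-1)\tau$.} Then either $d=1$, or $d=2$ and $\gamma=\tau$.

If $d=1$, then $\tp R\le0$, so the real function $R$ is constant. Thus $\EE_1=R\psi+{\rm const}$, and by (\ref{E1}) $\dot h^2$ is a rational function of $h$. The function $h$ takes every complex value: otherwise $h$ minus a constant would be an exponential, which is impossible for a real non-constant $h\in\BB$. So this rational function is a polynomial. Its degree is two by (B2), and hence $h$ is harmonic. If $L(0)\ne0$, we finish by (\ref{beta}) and Lemma \ref{lem:line}. If $L(0)=0$, then $R=0$.

If $d=2$ and $\gamma=\tau$, then $h$ is harmonic by Lemma \ref{lem:window}, and $R=L(D)\psi$ is constant.

In the two cases left, (\ref{diff}) shows that $\mu_1(s)(\Delta\alpha+2s\Delta\beta)$ is constant (for $d=1$) or is a linear combination of $1$ and $P$ (for $d=2$). The ratio of two such functions cannot be a non-constant M\"obius function of $s$. So all vectors $(\Delta\alpha,\Delta\beta)$ are proportional, and Lemma \ref{lem:line} applies.
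\medskip

{\bf 2}. {\it Let $\gamma<(d-1)\tau$.} Then $d\ge2$. Equation (\ref{R}) is invariant under complex shifts of time. After such a shift
$$
 h=e^{i\tau t}H,\qquad H=1+\sum_{0<\delta\le2\tau}H_\delta e^{-i\delta t}.
$$
Expand the rational functions in (\ref{R}) at infinity. For large negative $\im t$, both sides become convergent series of exponentials. Every term other than $p_dL(D)h^d$ is homogeneous in $h$ of degree $d-j$ with an integer $j\ge1$. Comparing the coefficients of $e^{i(d\tau-\delta)t}$, we get
$$
 L(d\tau-\delta)\,(H^d)_\delta=F_\delta,\qquad 0<\delta\le2\tau+\gamma .
$$
Here $(H^d)_\delta=dH_\delta+\dots$ is the coefficient of $e^{-i\delta t}$ in $H^d$. The term $F_\delta$ is a linear combination of products $H_{\delta_1}\cdots H_{\delta_k}$, $k\ge0$, with $\delta_1+\dots+\delta_k=\delta-j\tau$, $j\ge1$. Its coefficients do not depend on the solution.

Since $2\tau+\gamma<2d\tau-\gamma$, the factor $L(d\tau-\delta)$ vanishes only for $\delta=\gamma$ in this range. The exponents that occur form a discrete set, so we can use induction on $\delta$. We find that each $H_\delta$ is a fixed polynomial in $H_\gamma$, which contains $H_\gamma^l$ only if $\delta-l\gamma\in\{0,\tau,2\tau,\dots\}$. The terms with $\delta=l\gamma$ get no contribution from $F_\delta$. So they are the same as in the expansion of $(1+dH_\gamma e^{-i\gamma t})^{1/d}$.

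Choose $l$ with $2\tau<l\gamma\le2\tau+\gamma$. Then $H_{l\gamma}=0$. This is an equation of degree exactly $l$ for $H_\gamma$, because $\binom{1/d}{l}\ne0$. If $\gamma/\tau$ is irrational, it reads $H_\gamma^l=0$. Therefore $h$ is periodic in all cases, and there are finitely many $h$ up to complex shifts.

A shift which relates two real functions $h$ is real, because their coefficients at $\pm\tau$ have equal moduli. A periodic $h$ has finitely many real shifts with a prescribed value $h(0)$.
\medskip

In every case $\RR$ is finite, contrary to the assumption. \qed

\section{Proof of Theorem \ref{theo:lin}}
\label{sec:p2}

Now $\psi=x$. For a radiationless solution, $g=V'(x)=\ph-\ddot x$ belongs to $\BB$, and $\spec g\subset\spec x$.

\begin{prop}\label{prop:class}
A non-constant radiationless solution is either a separatrix or a shift of a motion $x=P(\cos\omega t)$, with $P$ and $\omega$ as in case (II).

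In the latter case, let $\tilde x$ be a radiationless solution whose range has a common interval with that of $x$. If $d\ge2$, then $\tilde x$ is a shift of $x$. If $d=1$, then $\tilde x$ is harmonic, with the same mean value and frequency as $x$.
\end{prop}

{\it Proof}. Apply Lemma \ref{lem:factor} to $x$ and $g$. Its case (a) gives a separatrix. In case (b), $x=P(h)$ and $g=Q(h)$, and $\deg Q\le\deg P=d$ by (B2). Choose $c_0$ with $\deg(Q-c_0P)<d$. Lemma \ref{lem:window} with $m_0=1$ gives, after a shift, $h=\beta+r\cos\omega t$ with $\Psi(d\omega)=c_0$. An affine change of $h$ and (\ref{wtrig}) yield (\ref{PQ}).

By Lemma \ref{lem:factor}, the same applies to $\tilde x$ with the same $P,Q$. It remains to see how $P,Q$ determine $\omega,\beta,r$. The equation $\Psi(d\omega)=c_0$ determines $\omega$. For $0\le k<d$ the polynomial $R_k=Q-\Psi(k\omega)P$ has degree exactly $d$. By (\ref{wtrig}), the coefficient of $e^{ik\omega t}$ in $R_k(h)$ vanishes. For $k=d-1$ and $k=d-2$ this means
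$$
 R_{d-1}^{(d-1)}(\beta)=0,\qquad R_{d-2}^{(d-2)}(\beta)+\frac{r^2}{4(d-1)}R_{d-2}^{(d)}=0 .
$$
The first equation determines $\beta$. For $d\ge2$ the second determines $r^2$. \qed

\begin{prop}\label{prop:ends}
The ends of a separatrix are exceptional points.
\end{prop}

{\it Proof}. By reversibility it suffices to consider $c=x(+\infty)$. Since $x\in\BB$ has a limit, $\dot x$ and $\ddot x$ tend to zero. Since $\dot x\in L_1$, Lemma \ref{lem:pair}(d) gives $\|w\|\to0$. So $V'(c)=0$ and $E=V(c)$. Then $V(x)<V(c)$ whenever $\dot x\ne0$, and $c$ is not a local minimum. A separatrix is not periodic, so it falls under case (a) of Lemma \ref{lem:factor}. Hence $V$ is not analytic at $c$.

Suppose that $V''(c)\ne0$. For large $t$ the function $u=|x-c|$ decreases, $V'(x)$ has constant sign, and $|V'(x)|\ge2\eps u$ for some $\eps>0$. We have $|\Gamma|\le K$, and $|\Gamma|\le\eps$ on some ray $[\ell,\infty)$. By Lemma \ref{lem:pair}(d),
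$$
 |\ddot x+V'(x)|\le K\big(u(t)-u(t+\ell)\big)+\eps u(t).
$$
Integration gives $\eps\int_t^\infty u\,ds\le|\dot u(t)|+K\ell u(t)$. So $U=u+\int_t^\infty u\,ds$ satisfies $U\le-C\dot U$, and $u$ decays exponentially. This contradicts (B4). \qed

If $\Omega$ contains no non-constant periodic orbit, these propositions give case (I) or (III). The last assertion in (I) follows from the connectedness of $\Omega$. By Lemma \ref{lem:flow}(c), it remains to show that a non-constant periodic orbit $O\subset\Omega$ coincides with $\Omega$.

Suppose that it does not. Since $\Omega$ is connected, it has points outside $O$ which are arbitrarily close to $O$. The ranges of the corresponding motions overlap the range of $O$. By Proposition \ref{prop:class}, $d=1$, and $\Omega$ contains two motions $\beta+r\cos\omega t$ and $\beta+r'\cos\omega t$ with $0<r<r'$. Let $O$ now denote the smaller one.

For $|x-\beta|\le r'$ we have $V'(x)=\Psi(\omega)(x-\beta)$. The linear system with this force preserves the Hilbert norm
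$$
 \big(\dot x^2+\Psi(\omega)(x-\beta)^2+\|w\|^2\big)^{1/2}.
$$
Its harmonic solutions (\ref{wtrig}) of frequency $\omega$ fill an invariant plane. Let $I(z)$ be the length of the orthogonal projection of $z$ onto this plane. The function $I$ is weakly continuous, and it is conserved while $|x-\beta|\le r'$.

Apply Lemma \ref{lem:flow}(b) with small $\delta$. Then $I(z(s_n))=I(z(t_n))\to I(O)$. A limit point of $z(s_n)$ lies in the plane by Proposition \ref{prop:class}, and there $I=I(O)$. So it lies on $O$. But its distance from $O$ is $\delta$, a contradiction. \qed

\section{The space $\BB$}
\label{sec:B}

\subsection{Standard facts}

For the following see \cite{Boas}, and \cite[Theorems 4.3.3 and 7.3.1]{Hor}.
\medskip

(B1) The space $\BB$ consists of the entire functions of exponential type which are bounded on $\mR$. It is an algebra closed under differentiation, and its elements are bounded in horizontal strips. We have $\tp u\le\lambda$ iff $|u(t-is)|\le Ce^{\lambda s}$ for all $t\in\mR$, $s\ge0$. An entire function of exponential type zero which is bounded on a line is constant.

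(B2) (Titchmarsh) $\tp(u_1u_2)=\tp u_1+\tp u_2$ for $u_1,u_2\in\BB$.

(B3) An isolated point $\lambda$ of $\spec u$ can be removed from the spectrum by subtracting a multiple of $e^{i\lambda t}$.

(B4) Let $u\in\BB$, $u\not\equiv0$, and $\spec u\subset[-\lambda,\lambda]$. By Jensen's formula, $u$ has at most $3\lambda T+O(1)$ zeros in $[0,T]$, counted with multiplicity. Also $\int(1+t^2)^{-1}\log|u|\,dt>-\infty$, so $u$ cannot decay exponentially on a half-line.
\medskip

Put $M(r,h)=\max_{|\zeta|=r}|h(\zeta)|$. P\'olya's inequality \cite{Pol} states that for entire $P,h$ with $h(0)=0$
\begin{equation}\label{polya}
 M(r,P\circ h)\ge M\big(c_*M(r/2,h),P\big),
\end{equation}
where $c_*>0$ is an absolute constant. Let $P,h$ be non-constant, and let $P\circ h$ be of exponential type. Then (\ref{polya}) has three consequences.

(P1) The function $h$ is of exponential type.

(P2) If the type of $h$ is positive, $P$ is a polynomial. Indeed, $M(R,P)\le R^C$ along a sequence $R\to\infty$.

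(P3) If $\limsup_{R\to\infty}R^{-1/n}\log M(R,P)>0$, then $h$ is a polynomial of degree at most $n$. Indeed, $M(r,h)\le Cr^n$ along a sequence $r\to\infty$.

\subsection{A lemma on common factors}

The function $h$ below is a version of the greatest common right factor of Eremenko and Rubel \cite{ER}.

\begin{lem}\label{lem:factor}
Let $x,g\in\BB$ be real, $x$ non-constant, and $g=F(x)$ on $\mR$ for some function $F$. Then $x=P(h)$ and $g=Q(h)$, where $P,Q,h$ are real entire functions and $P$ is strictly monotone on $h(\mR)$. Moreover, one of the following holds.

(a) $h$ is a polynomial of degree 1 or 2, and $F$ is not analytic at $x(\pm\infty)$.

(b) $h\in\BB$, and $P,Q$ are polynomials.

In case (b), let $\tilde x$, $\tilde g=F(\tilde x)$ be another such pair, and let the ranges of $x$ and $\tilde x$ have a common interval. Then $\tilde x=P(\tilde h)$ and $\tilde g=Q(\tilde h)$ for a real $\tilde h\in\BB$.
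\end{lem}

{\it Proof}. {\bf 1}. Let $\GG$ be the space of function elements, possibly ramified \cite{Weyl}. Its points are the injective holomorphic germs $s\mapsto(X(s),Y(s))\in\mC^2$ with non-constant $X$, up to a change of parameter. It is a Hausdorff one-dimensional complex manifold, on which $X$ and $Y$ are holomorphic.

Near a point $\zeta_0$ choose a coordinate $u$ with $x=x(\zeta_0)+u^n$, and write $g=\sum g_ju^j$. Let $l$ be the greatest common divisor of $n$ and of all $j$ with $g_j\ne0$. The parameter $s=u^l$ defines an element $h(\zeta_0)\in\GG$. The map $h$ is holomorphic. Its image $S$ is a non-compact Riemann surface, so $S$ is $\mC$ or $\mC\setminus\{0\}$. With $P=X|_S$ and $Q=Y|_S$ we have $x=P(h)$, $g=Q(h)$. Since $g=F(x)$, for real $t_1,t_2$
\begin{equation}\label{same}
 x(t_1)=x(t_2),\quad \dot x(t_1)\dot x(t_2)\ne0\quad\Longrightarrow\quad h(t_1)=h(t_2).
\end{equation}
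Note that $x$ has at most countably many critical values.

{\bf 2}. Suppose that $S=\mC\setminus\{0\}$, so that $h=e^q$. The entire function $P\circ\exp$ is bounded on the imaginary axis. By (B1) and (P3), $q$ is affine. Then $x$ has the period $2\pi i/q'$. This period is real, because $x$ is non-constant and bounded in horizontal strips. On a period $h$ is injective, while $x$ takes a whole interval of values at least twice. This contradicts (\ref{same}).

So $S=\mC$. Conjugation of germs is an antiholomorphic involution of $S$ which fixes $h(\mR)$. Hence we can take $P,Q,h$ real. By (\ref{same}), $P$ cannot take an interval of values twice on $h(\mR)$. Thus it is strictly monotone there.

{\bf 3}. Let $h(\mR)$ be bounded. Then (P1), (B1) and (P2) give (b). In this case $P$ is proper, so $S$ is closed in $\GG$ and is a connected component of $\GG$. The surface constructed from $\tilde x,\tilde g$ shares a germ of $F$ with $S$, so it lies in $S$. This gives a real entire $\tilde h$. It belongs to $\BB$ because $P$ is a polynomial.

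{\bf 4}. Let $h(\mR)$ be unbounded. Then $P$ is bounded on a real half-line, so one of the functions $P(\pm s^2)$ is bounded on $\mR$. By (B1) and (P3), $h$ is a polynomial of degree at most two.

Suppose that $F$ is holomorphic in a disc $\{|X-c|<r\}$, where $c=x(+\infty)$. Let $G$ be the component of $\{\zeta:|x(\zeta)-c|<r\}$ which contains a positive ray. On $G$ we have $g=F(x)$, so $x(\zeta)$ determines $h(\zeta)$. Hence $x$ takes each value at most twice in $G$.

By the maximum principle $G$ is simply connected, and $G\ne\mC$. Let $\phi$ map the unit disc conformally onto $G$. Its radial limits are finite and lie on $\partial G$ almost everywhere. So $\Theta=(x\circ\phi-c)/r$ is an inner function. By Frostman's theorem \cite[Ch.~II]{Gar}, $(\Theta-\alpha)/(1-\overline\alpha\Theta)$ is a Blaschke product for some $|\alpha|<1$. It has at most two zeros, so $|\Theta|\to1$ uniformly at the unit circle. But as $t\to+\infty$, the point $\phi^{-1}(t)$ approaches the circle and $\Theta(\phi^{-1}(t))\to0$. This is a contradiction. The end $x(-\infty)$ is treated in the same way. \qed

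\end{document}
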